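\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\Vd}{V^{\mathrm d}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Maximal Procurement under a Shared Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal buys output from privately informed agents and can never pay out more than a fixed budget. Immorlica, Wu and Lucier (2024) characterize the best deterministic mechanism for one agent with smooth convex costs. We characterize optimal mechanisms, randomized ones included, for any number of asymmetric agents with independent types and otherwise arbitrary priors and costs. The shadow value of money becomes one concave function per agent. Under their convexity conditions, an optimum exists, is determined one unit of output at a time, and needs no lotteries over output. These conditions cannot be weakened: whenever they fail, there is a prior and a budget at which lotteries strictly help and no multiplier supports the deterministic optimum. Pooling of the most efficient types survives nonconvexity, but disappears with two or more identical agents.
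\end{abstract}

\section{Introduction}

An agency with a fixed appropriation cannot overspend it in any state of the world, and often gains nothing by returning part of it. \citet{iwl24}, henceforth IWL, ask how such a principal should buy output from an agent whose costs are private. Their main theorem describes the best deterministic mechanism through a system of differential equations with a single multiplier, the shadow value of money. It implies that the most efficient types are pooled and receive the whole budget.

That theorem has three limitations. It concerns one agent; IWL solve a version with several agents only under restrictions that bring it back to one. It compares only deterministic mechanisms. And it requires that costs be convex, and more convex for less efficient types. We address all three.

Our first result (Theorem~\ref{thm:general}) gives necessary and sufficient conditions for optimality among all Bayesian incentive compatible mechanisms. It allows any number of agents, any independent priors and any cost functions, provided the value of the problem is finite. Each agent is assigned a concave function $\Lambda_i$, where $\Lambda_i(q)$ is the shadow cost of paying one more dollar to the best-paid fraction $q$ of his types. Each agent's menu is optimal against this cost, and the money goes to whoever has the highest marginal shadow cost. The multiplier of IWL is the case of a constant $\Lambda$.

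Our second result (Theorem~\ref{thm:convex}) solves the resulting menu problems under the convexity conditions of IWL, with no separability, density or regularity assumption. The principal buys the $y$th unit from the fraction $q$ of types that maximizes $q$ less the shadow cost of the marginal subsidy. An optimal mechanism exists, and in it each agent's output is a deterministic function of his own type. This is not immediate, because bunching, which is typical here, is what can make lotteries valuable in other screening problems.

We then determine what convexity is needed for. With one agent, existence and the differential equations hold without it, after a correction to one boundary condition (Theorem~\ref{thm:costate}). But the convexity conditions are \emph{equivalent} to the absence of gains from lotteries, and to the existence of a supporting multiplier, for all priors and budgets (Theorem~\ref{thm:converse}). No weaker condition on costs delivers either conclusion.

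Finally, pooling at the top depends on the absence of competition. With smooth convex costs and an atomless prior it always occurs for one agent, and never in a symmetric optimum for two or more identical agents.

The next subsection reviews related work. Section~\ref{sec:model} sets up the model, Section~\ref{sec:optimal} characterizes optimal mechanisms, and Section~\ref{sec:nonconvex} treats nonconvex costs. Section~\ref{sec:variants} solves a dominant-strategy variant with a single supplier, and Section~\ref{sec:conclusion} concludes. Longer proofs are in the appendix.

\subsection{Literature}

Besides IWL, the closest work is on contests with a fixed prize budget \citep{ms01}. \citet{zhang24} finds effort-maximizing mechanisms for ex ante identical agents whose type scales the prize relative to a common convex effort cost. We allow asymmetric agents, nonseparable costs and arbitrary priors. Work on Bayesian budget-feasible mechanisms mainly obtains approximations when the budget is hard \citep{bh16,egkt26}, under stronger participation or incentive constraints than ours.

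Our treatment of the shared budget builds on reduced-form auctions. Lemma~\ref{lem:feasible} is a dual form of the theorem of \citet{border91,border07}. Theorem~\ref{thm:general} follows the idea, developed for finite type spaces by \citet{afhhm12} and \citet{cdw12}, of reducing many agents to one by means of virtual values. \citet{aks26} solve asymmetric auctions whose objective is a nonlinear function of each type's winning probability, under a regularity condition. In our problem a type's output depends on the payments to all less efficient types, so the objective does not in general take that form.

Optimizing unit by unit is the demand profile method of \citet{gls84}, \citet{wilson93} and \citet{ns07}, an alternative to the ironing of \citet{toikka11}. \citet{augias26} extends ironing beyond concavity for deterministic single-agent problems with no budget. Theorem~\ref{thm:converse} shows that in the budget problem, the Lagrangian method cannot be extended to any larger class of single-crossing costs uniformly over priors.

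Our results on lotteries relate to \citet{strausz06}, who shows that they are useless when the deterministic optimum has no bunching and may help otherwise. Lemma~\ref{lem:payment} covers bunching by using incentive constraints in one direction only, as do \citet{moore84} and \citet{hellwig10}.

\section{Model}\label{sec:model}

There are $N\ge1$ agents and a budget $T>0$. Agent $i$ privately observes a type $\theta_i$ in a standard Borel space $\Theta_i$. Types are independent, with priors $F_i$. Producing $x\ge0$ costs $\Psi_i(x,\theta_i)\ge0$, where $\Psi_i$ is measurable and $\Psi_i(0,\cdot)=0$. An agent's utility is his transfer less his cost.

A mechanism maps each profile of reports, measurably, to random outputs $X_i\ge0$ and random transfers $Z_i\ge0$. Suppose agent $i$ reports $\theta$ and the others are truthful. Write $\ell_i(\theta)$ for the distribution of $X_i$, $m_i(\theta)$ for its mean, and $t_i(\theta)$ for the mean of $Z_i$. The principal's problem is
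\begin{align}
V=\sup\ &\sum_i\E[m_i(\theta_i)]\quad\text{subject to}\label{eq:problem}\\
&U_i(\theta):=t_i(\theta)-\textstyle\int\Psi_i(x,\theta)\,d\ell_i(\theta)\ \ge\ t_i(\theta')-\int\Psi_i(x,\theta)\,d\ell_i(\theta')&&\forall i,\theta,\theta',\tag{IC}\\
&U_i(\theta)\ge0&&\forall i,\theta,\tag{IR}\\
&\textstyle\sum_i Z_i\le T\quad\text{in every realization}.\tag{B}
\end{align}
A \emph{menu} for an agent is a measurable pair $(\ell,t)$ that satisfies (IC) and (IR), with $t$ nonnegative and bounded. It is \emph{deterministic} if every $\ell(\theta)$ is a point mass. Menus form a convex set that contains the null menu. IWL study deterministic menus with $N=1$. We drop the index $i$ when discussing one agent.

Theorem~\ref{thm:general} needs nothing further. The later results use one or both of the following assumptions.

\begin{assumption}[Single crossing]\label{as:sc}
$\Theta_i=[\lo_i,\hi_i]$ is a nondegenerate interval and $\Psi_i(x,\theta)=\int_0^x c_i(y,\theta)\,dy$. The marginal cost $c_i\ge0$ is measurable, locally bounded, and continuous and nondecreasing in $\theta$. The function $\Psi_i(\cdot,\lo_i)$ is strictly increasing and unbounded.
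\end{assumption}

\begin{assumption}[Convexity]\label{as:cvx}
For all $\theta<\theta'$, the functions $\Psi_i(\cdot,\theta)$, $\Psi_i(\cdot,\theta')$ and $\Psi_i(\cdot,\theta')-\Psi_i(\cdot,\theta)$ are convex.
\end{assumption}

The assumptions of IWL imply both. Priors may have atoms and gaps, and costs may have kinks. Under Assumption~\ref{as:sc} we identify $F_i$ with its distribution function. Under Assumption~\ref{as:cvx} we take $c_i$ to be the right derivative of $\Psi_i$ in $x$.\footnote{This version is still continuous in $\theta$: if $D=\Psi_i(\cdot,\theta')-\Psi_i(\cdot,\theta)$, then $0\le c_i(y,\theta')-c_i(y,\theta)\le D(y+1)-D(y)$.}

\paragraph{Example (A Common Fund)} A regulator has one fund from which to reward abatement by $N$ firms with different technologies. Constraint (B) says that the rewards together never exceed the fund. If $T$ is instead the value of an indivisible prize, then $Z_i/T$ is the probability that firm $i$ wins it.

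\section{Optimal Mechanisms}\label{sec:optimal}

We first describe which menus can be financed together and characterize the optimum. We then solve for the menus under convexity, specialize to one agent, and examine pooling.

A \emph{shadow cost} is a continuous, concave, nondecreasing function $\Lambda:[0,1]\to\R_+$. We allow $\Lambda(0)>0$. It charges a bounded transfer schedule $t\geq 0$ the amount
\begin{equation}\label{eq:charge}
\langle t,\Lambda\rangle=\int_0^{\sup t}\Lambda\big(\Pr[t(\theta)>s]\big)\,ds=\Lambda(0)\sup t+\int_0^1\Lambda'(q)\,t^{\downarrow}(q)\,dq,
\end{equation}
where $t^\downarrow$ is the decreasing rearrangement of $t(\theta)$. By the Hardy--Littlewood inequality, the last integral is the largest value of $\E[\Lambda'(u)t(\theta)]$ over couplings of $\theta$ with a uniform variable $u$. So the charge is convex in $t$. It is also monotone and positively homogeneous in $t$, and linear in $\Lambda$.

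A \emph{rank} for agent $i$ is a uniform variable $u_i$ on $[0,1]$ with $t_i(\theta_i)=t_i^\downarrow(u_i)$ almost surely, computed from $\theta_i$ and a tie-breaking draw that is independent of everything else. Ranks exist and are independent across agents. For a profile $\bL=(\Lambda_1,\dots,\Lambda_N)$, put
\[
B(\bL)=\sum_i\Lambda_i(0)+\E\Big[\max_i\Lambda_i'(u_i)\Big].
\]
This is a convex, positively homogeneous function of $\bL$ alone, and $B(\bL)\ge\Lambda_i(1)$ for each $i$.

\begin{lemma}\label{lem:feasible}
Menus $(\ell_i,t_i)_{i\le N}$ arise from a feasible mechanism if and only if
\begin{equation}\label{eq:border}
\sum_i\langle t_i,\Lambda_i\rangle\le T\,B(\bL)\qquad\text{for every }\bL.
\end{equation}
In that case each agent's output can be made to depend on his own report only.
\end{lemma}

Define the value of facing agent $i$ alone, with no budget but with shadow cost $\Lambda$, by
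\[
W_i(\Lambda)=\sup_{\text{menus}}\ \big\{\E[m(\theta_i)]-\langle t,\Lambda\rangle\big\}.
\]

\begin{theorem}\label{thm:general}
Let $N$, the priors and the costs be arbitrary, with $V<\infty$. Then
\begin{equation}\label{eq:dual}
V=\min_{\bL}\Big\{T\,B(\bL)+\sum_iW_i(\Lambda_i)\Big\},
\end{equation}
and the minimum is attained. A feasible mechanism, with any choice of ranks, is optimal if and only if there is a profile $\bL$ such that:
\begin{enumerate}
\item[(a)] each agent's menu attains $W_i(\Lambda_i)$;
\item[(b)] $\sum_i\Lambda_i'(u_i)Z_i=T\max_i\Lambda_i'(u_i)$ almost surely;
\item[(c)] $\sup t_i=T$ for every $i$ with $\Lambda_i(0)>0$.
\end{enumerate}
An optimal mechanism satisfies these conditions for every minimizer in \eqref{eq:dual}.
\end{theorem}

Condition (b) says that, whenever the highest marginal shadow cost is positive, the whole budget goes to agents who attain it. Condition (c) is the binding budget constraint of IWL.

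The proof has three steps. Lemma~\ref{lem:feasible} shows that the right side of \eqref{eq:dual} is an upper bound. Mixing with the null menu shows that it suffices to consider profiles with $B(\bL)\le V/T$. These form a compact set, so a minimax theorem applies. Compactness requires allowing $\Lambda(0)>0$, which records a multiplier concentrated on the best-paid type.

At this level of generality an optimal mechanism need not exist. With a single type and $\Psi(x)=x+1-e^{-x}$, the value $V=T$ is approached only by ever riskier lotteries.

\subsection{Convex Costs}

Impose Assumption~\ref{as:sc}. For $q\in(0,1]$ let $\vartheta(q)=\min\{\theta:F(\theta)\ge q\}$ and $C(y,q)=c(y,\vartheta(q))$, and set $C(y,0)=0$. Thus $C(y,q)$ is the price at which a fraction $q$ of types will supply the $y$th unit. It is nondecreasing and lower semicontinuous in $q$.

A \emph{supply curve} is a nonincreasing function $Q:\R_+\to[0,1]$ that eventually vanishes. We identify curves that agree almost everywhere. A curve is \emph{pure} if it takes no value strictly between $F(\theta-)$ and $F(\theta)$ for any $\theta$, which is automatic when $F$ has no atoms. Define
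\[
P_Q(x)=\int_0^xC(y,Q(y))\,dy,\qquad \kappa(Q,\Lambda)=\int_0^\infty\Lambda(Q(y))\,C(y,Q(y))\,dy.
\]

The \emph{subsidy menu} of $Q$ works as follows. Type $\theta$ is given the quantile $u=F(\theta)$, or, if $\theta$ is an atom, a uniform draw $u$ from $(F(\theta-),F(\theta))$. He produces the units $y$ for which $Q(y)>0$, $u\le Q(y)$ and $\theta\le\vartheta(Q(y))$. For a total output $x$ he receives $P_Q(x)$ in expectation.

\begin{lemma}\label{lem:subsidy}
Under Assumption~\ref{as:sc}, the subsidy menu of $Q$ is a menu, its mean output $m$ is nonincreasing, $\E[m]=\int Q$, and $\langle t,\Lambda\rangle\le\kappa(Q,\Lambda)$. If $Q$ is pure, then the menu is deterministic, $\sup t=P_Q(\infty)$, and $\langle t,\Lambda\rangle=\kappa(Q,\Lambda)$.
\end{lemma}

\begin{proof}
The units assigned to $(\theta,u)$ form an initial interval, of length $x$ say. We have $C(y,Q(y))\ge c(y,\theta)$ on this interval and the reverse inequality off it. So $x$ maximizes $P_Q-\Psi(\cdot,\theta)$ for every draw, which gives (IC) and (IR). The length $x$ is nonincreasing in $(\theta,u)$. Hence so are $m$ and $t$, and $u$ is a rank.

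Almost surely $\theta=\vartheta(u)$, and then unit $y$ is produced exactly when $u\le Q(y)$. Therefore $\E[m]=\int Q$ and
\begin{equation}\label{eq:kappa}
\Lambda(0)P_Q(\infty)+\E[\Lambda'(u)P_Q(x)]=\kappa(Q,\Lambda).
\end{equation}
Now $\sup t\le P_Q(\infty)$. On each atom, $\Lambda'(u)$ and $P_Q(x)$ are both nonincreasing in $u$, so replacing $P_Q(x)$ by its average $t(\theta)$ weakly lowers the expectation in \eqref{eq:kappa}. If $Q$ is pure, then $x$ does not depend on the draw and type $\lo$ produces every unit with $Q(y)>0$, so equality holds.
\end{proof}

The key step is that no menu, however random or nonmonotone, is cheaper than the subsidy schedule that generates the same distribution of mean output. The \emph{supply curve of a menu} is $Q(y)=\Pr[m(\theta)>y]$.

\begin{lemma}\label{lem:payment}
Impose Assumption~\ref{as:sc}, and suppose that either Assumption~\ref{as:cvx} holds or the menu is deterministic. If the menu has supply curve $Q$, then $t(\theta)\ge P_Q(m(\theta))$ for every $\theta$. Consequently $\sup t\ge P_Q(\infty)$, and $\langle t,\Lambda\rangle\ge\kappa(Q,\Lambda)$ for every $\Lambda$.
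\end{lemma}

\begin{theorem}\label{thm:convex}
Suppose Assumptions~\ref{as:sc} and~\ref{as:cvx} hold. Then $V<\infty$, and:
\begin{enumerate}
\item[(i)] Problem \eqref{eq:problem} has a solution in which every agent receives the subsidy menu of a pure supply curve. In particular, each output is a deterministic nonincreasing function of the agent's own type.
\item[(ii)] For every shadow cost $\Lambda$,
\[
W_i(\Lambda)=\int_0^\infty\max_{q\in[0,1]}\big\{q-\Lambda(q)C_i(y,q)\big\}\,dy.
\]
\item[(iii)] A feasible mechanism of the form in (i) is optimal if and only if some $\bL$ satisfies (b), (c) and
\begin{equation}\label{eq:unit}
Q_i(y)\in\argmax_{q\in[0,1]}\big\{q-\Lambda_i(q)C_i(y,q)\big\}\quad\text{for all $i$ and almost all $y$}.
\end{equation}
The supply curves of any optimal mechanism satisfy \eqref{eq:unit} for every minimizer in \eqref{eq:dual}.
\item[(iv)] Suppose the differences in Assumption~\ref{as:cvx} are strictly convex, and $\Psi_i(\cdot,\theta)$ is strictly convex for $F_i$-almost every $\theta$. Then all optimal mechanisms have the same supply curves, so the output schedules in (i) are almost surely unique.
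\end{enumerate}
\end{theorem}

To interpret \eqref{eq:unit}, note that buying unit $y$ from a fraction $q$ of types yields $q$ units in expectation. It requires a marginal subsidy of $C_i(y,q)$, which all these types collect and which is charged at the rate $\Lambda_i(q)$. Irregular priors need no separate treatment, because bunching appears as a jump in the maximizer.

\subsection{The Shadow Cost of One Agent}

With one agent, the differential equations of IWL can be replaced by a formula.

\begin{corollary}\label{cor:one}
Let $N=1$ and let Assumptions~\ref{as:sc} and~\ref{as:cvx} hold. For every prior,
\[
V=\min_{\lambda>0}\Big\{\lambda T+\int_0^\infty\max_{\theta\in\Theta}\big[F(\theta)-\lambda c(y,\theta)\big]^+dy\Big\}.
\]
The subsidy menu of a pure $Q$ is optimal, among all randomized mechanisms, if and only if $P_Q(\infty)=T$ and, for some $\lambda>0$, $Q(y)$ maximizes $q-\lambda C(y,q)$ for almost every $y$.
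\end{corollary}

\begin{proof}
Here $B(\Lambda)=\Lambda(1)$. Replacing $\Lambda$ by the constant $\lambda=\Lambda(1)$ leaves $B$ unchanged and weakly lowers $W$, so some minimizer is constant. It is positive because $W(0)=\infty$. Condition (b) is then vacuous. The maxima over $q$ and over $\theta$ agree because $F(\vartheta(q))\ge q$ and $\vartheta(F(\theta))\le\theta$ whenever $q>0$ and $F(\theta)>0$.
\end{proof}

\subsection{Pooling}

Consider an optimal mechanism as in Theorem~\ref{thm:convex}(i). For a given agent, let $\bar x=\sup\{y:Q(y)>0\}$ be the highest output, and let $\hat q=Q(\bar x-)$ be the probability that he produces it.

\begin{proposition}[Pooling and Competition]\label{prop:pool}
Suppose Assumptions~\ref{as:sc} and~\ref{as:cvx} hold and marginal costs are continuous in $y$.
\begin{enumerate}
\item[(i)] If $N=1$, then $\hat q$ maximizes $q/C(\bar x,q)$ over $(0,1]$. In particular $\hat q\ge c(\bar x,\lo)/c(\bar x,\hi)>0$. The pooled types receive $T$.
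\item[(ii)] Let there be $N\ge2$ identical agents with an atomless prior, and let $c(y,\cdot)$ be strictly increasing for $y>0$. Then there is an optimum with $Q_1=\dots=Q_N$, and every such optimum has $\hat q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\bar x>0$, since $V>0$. Apply \eqref{eq:unit} and let $y$ tend to $\bar x$ from above and from below. Because $q=0$ gives the value zero, we obtain
\begin{equation}\label{eq:top}
q\le\Lambda(q)C(\bar x,q)\ \text{ for all }q,\qquad\hat q\ge\Lambda(\hat q)C(\bar x,\hat q).
\end{equation}

For (i), take $\Lambda\equiv\lambda$. We have $Q(y)\ge\lambda c(y,\lo)$ for almost all $y<\bar x$, so $\hat q>0$. By \eqref{eq:top}, $\hat q$ maximizes $q/C(\bar x,q)$, and comparison with $q=1$ gives the bound. Condition (c) gives $P_Q(\bar x)=T$.

For (ii), run the existence proof of Theorem~\ref{thm:convex} on mechanisms that have been averaged over permutations of the agents. This yields equal supply curves. The objective in \eqref{eq:dual} is convex and symmetric, so it has a minimizer with a common $\Lambda$. Suppose $\hat q>0$. Then $\Lambda(0)=0$, since otherwise (c) would give $T$ to each of two agents whose quantiles are both below $\hat q$.

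We claim that $\Lambda$ is linear on $[0,\hat q]$. If not, there is $s\ge0$ such that $\{\Lambda'>s\}$ is an initial interval of length $a\in(0,\hat q)$. By (b), whenever some agent has a quantile below $a$, the whole budget goes to such agents. Computing the payments to quantiles in $(0,a)$ and in $(a,\hat q)$ gives
\[
Na\,P_Q(\bar x)=T\big(1-(1-a)^N\big),\qquad P_Q(\bar x)\le T(1-a)^{N-1}.
\]
This is impossible, as $1-(1-a)^N>Na(1-a)^{N-1}$ for $N\ge2$. So $\Lambda(q)=\lambda q$ on $[0,\hat q]$. Now \eqref{eq:top} gives $\lambda C(\bar x,q)\ge1\ge\lambda C(\bar x,\hat q)$ for $0<q<\hat q$, although $C(\bar x,\cdot)$ is strictly increasing.
\end{proof}

A lone agent's best type cannot be offered more than $T$. With rivals, the best types can always be rewarded further, by giving them priority over one another.

\paragraph{Example (Quadratic Costs)} Let $\Psi(x,\theta)=\theta x^2$, with $\theta$ uniform on $[1,2]$. For $N=1$ the ratio $q/C(\bar x,q)$ is strictly increasing, so all types produce $\sqrt{T/2}$. For $N\ge4$ the optimum separates all types:
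\[
x(\theta)=\frac1{2\lambda(2\theta-1)},\qquad\lambda=\sqrt{\frac{N\ln3}{8T}},\qquad V=\sqrt{\frac{NT\ln3}{2}}.
\]
Indeed, this schedule solves \eqref{eq:unit} for $\Lambda(q)=\lambda q$. Its transfers satisfy $N\int_0^at^\downarrow=T\phi(a)$, where
\[
\phi(a)=\Big[\ln(1+2a)+\frac a{1+2a}-\frac a3\Big]\Big/\ln3.
\]
Since $\phi(1)=1$, the budget is always spent, which is (b). It remains to check \eqref{eq:border}. By convexity and symmetry of $B$ it suffices to take a common $\Lambda$, and then the condition reduces to $\sup t\le T$ and $\phi(a)\le1-(1-a)^N$. The function $\phi$ is concave, with $\phi'(0)<2.5$ and $\phi'(1)>0.4$. So $\sup t=T\phi'(0)/N<T$. Moreover $\phi(a)\le2.5a\le1-(1-a)^4$ for $a\le0.3$, and $\phi(a)\le1-0.4(1-a)\le1-(1-a)^4$ for $a\ge0.3$.

\section{Nonconvex Costs}\label{sec:nonconvex}

We now return to the deterministic single-agent problem of IWL and drop Assumption~\ref{as:cvx}. Write $\Vd(T)$ for its value.

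Suppose first that $\Psi$ is twice continuously differentiable and $F$ has a density $f$. By Lemmas~\ref{lem:subsidy} and~\ref{lem:payment}, nothing is lost by restricting attention to nonincreasing schedules $x\ge0$. By the envelope theorem, as in Lemma~1 of IWL, such a schedule is feasible exactly when
\[
G(x):=\Psi(x(\lo),\lo)+\int_{\lo}^{\hi}\Psi_\theta(x(s),s)\,ds\le T.
\]
Its cheapest transfers are $t(\theta)=\Psi(x(\theta),\theta)+\int_\theta^{\hi}\Psi_\theta(x(s),s)\,ds$.

\begin{theorem}\label{thm:costate}
Let $N=1$ and let Assumption~\ref{as:sc} hold. Suppose $\Psi$ is twice continuously differentiable, $\Psi_x(x,\lo)>0$ for $x>0$, and $F$ has a density $f$. Then an optimal nonincreasing schedule exists. For every such schedule $x$ there are $\lambda>0$ and an absolutely continuous $\rho\ge0$ such that
\begin{gather*}
x\text{ is constant on every open interval on which }\rho>0,\\
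\dot\rho(\theta)=\lambda\Psi_{x\theta}(x(\theta),\theta)-f(\theta)\quad\text{almost everywhere},\\
\rho(\lo)=\lambda\Psi_x(x(\lo),\lo),\qquad\rho(\hi)\,x(\hi)=0,\qquad G(x)=T.
\end{gather*}
A positive mass of the most efficient types is pooled and receives $T$. The schedule is unique almost everywhere for all $f$ in a dense $G_\delta$ subset of the positive continuous densities.
\end{theorem}

These are the equations of IWL, with one change. They require $\rho(\hi)=0$, which overlooks the constraint $x\ge0$ and can fail under their own assumptions. Take $\Theta=[1,2]$, $\Psi=\theta(x+x^2)$ and $f(\theta)=2(2-\theta)$. If $\lambda>0$, then $\dot\rho\ge\lambda-f>0$ near $\hi$, so $\rho\ge0$ forces $\rho(\hi)>0$. If $\lambda=0$, then $\rho=-F$ is negative.

Theorem~\ref{thm:costate} gives only necessary conditions. One might hope that a weaker curvature condition would still allow the multiplier to certify global optimality. It does not.

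\begin{theorem}\label{thm:converse}
Let $N=1$ and let $\Psi$ satisfy Assumption~\ref{as:sc}. The following are equivalent.
\begin{enumerate}
\item[(i)] Assumption~\ref{as:cvx} holds.
\item[(ii)] For every prior and budget, lotteries do not help: $\Vd=V$.
\item[(iii)] For every prior and budget $T$ there is $\lambda\ge0$ such that some deterministic menu with $\sup t=T$ maximizes $\E[m]-\lambda\sup t$ among deterministic menus.
\end{enumerate}
If (i) fails, then (ii) and (iii) both fail at some budget and some prior with a positive continuous density.
\end{theorem}

The proof shows that any failure of convexity makes $\Vd$ nonconcave in the budget for a suitable prior. The principal then gains by mixing a cheap menu with one she could not afford, and paying the average transfer.

\section{Variants}\label{sec:variants}

In Section~\ref{sec:optimal}, participation is interim, so an agent may produce and then go unpaid. IWL also consider a principal who contracts with only one of $N$ agents. They require that she select the lowest-cost agent and that his contract not depend on the other reports. We remove both requirements.

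Consider deterministic mechanisms that select at most one agent, assign zero output and zero transfer to the others, and satisfy (IC) and (IR) for every report of the other agents. Let
\[
R_i(a)=\max\Big\{\int Q:\ Q\text{ a supply curve for agent }i,\ Q\le a,\ P_Q(\infty)\le T\Big\}.
\]
Let $\bar R_i$ be the least concave majorant of $R_i$ on $[0,1]$, and let $r_i$ be its right derivative (the left derivative at $1$). The following is the marginal revenue rule of \citet{myerson81} and \citet{br89}, with $R_i$ in the role of the revenue curve. It needs no convexity.

\begin{proposition}\label{prop:winner}
Suppose Assumption~\ref{as:sc} holds, each $\Psi_i(x,\cdot)$ is strictly increasing for $x>0$, and each $F_i$ is continuous and strictly increasing. The largest expected output in this class is $\E[\max_ir_i(F_i(\theta_i))]$. To attain it, select the agent with the highest score $r_i(F_i(\theta_i))$, breaking ties by index. Offer him a subsidy menu that attains $R_i(a)$, where $a$ is the supremum of the quantiles at which he would have been selected.
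\end{proposition}

\section{Conclusion}\label{sec:conclusion}

With several agents, the shadow value of an ex-post budget depends on the recipient's rank. This gives a characterization of optimal mechanisms that requires no assumption on the shape of costs. Convexity of costs and of their differences is exactly the condition under which, for all priors and budgets, a single agent needs no lotteries.

Some questions remain open. For $N\ge2$ we obtain the shadow costs by solving a convex minimization, and not in closed form in general. Without convexity, Theorem~\ref{thm:general} reduces the problem to single-agent problems that we do not solve. We also do not treat correlated types, or dominant-strategy mechanisms in which several agents produce at once.

\appendix
\section{Appendix}
\subsection{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
In a feasible mechanism, $\E[Z_i\mid\theta_i,u_i]=t_i(\theta_i)=t_i^\downarrow(u_i)$ and $\sup t_i\le T$. Therefore
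\begin{equation}\label{eq:slack}
\sum_i\langle t_i,\Lambda_i\rangle=\sum_i\Lambda_i(0)\sup t_i+\E\Big[\sum_i\Lambda_i'(u_i)Z_i\Big]\le T\,B(\bL),
\end{equation}
with equality if and only if conditions (b) and (c) of Theorem~\ref{thm:general} hold.

Conversely, assume \eqref{eq:border}. Taking $\Lambda_i\equiv1$ and the other shadow costs zero gives $\sup t_i\le T$. Consider all measurable transfer rules $z\ge0$ with $\sum_iz_i\le T$. Their interim expectations form a convex, weakly compact subset $\mathcal Z$ of $\prod_iL^2(F_i)$. If $(t_i)\notin\mathcal Z$, separation gives $w_i\in L^2(F_i)$ with
\[
\sum_i\E[w_it_i]>\max_z\sum_i\E[w_i(\theta_i)z_i]=T\,\E\Big[\max_iw_i^+(\theta_i)\Big].
\]
Let $\Lambda_i(q)=\int_0^q(w_i^+)^\downarrow$. By Hardy--Littlewood, $\langle t_i,\Lambda_i\rangle\ge\E[w_it_i]$. By independence, $B(\bL)=\E[\max_iw_i^+]$. This contradicts \eqref{eq:border}.

So some rule $z$ has interim expectations $t_i$ outside null sets $E_i\subset\Theta_i$. If exactly one agent reports in his set $E_i$, pay him $t_i(\theta_i)$ and the others nothing. If several do, pay nobody. Otherwise use $z$. Interim transfers now equal $t_i$ for every type. Finally, draw $X_i$ from $\ell_i(\theta_i)$.
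\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a profile of menus $\mu$, let $O(\mu)=\sum_i\E[m_i]$ and
\[
L(\mu,\bL)=O(\mu)-\sum_i\langle t_i,\Lambda_i\rangle+T\,B(\bL).
\]
The objective in \eqref{eq:dual} is $\sup_\mu L(\mu,\bL)$.

\emph{Step 1: the upper bound.} For a feasible mechanism, \eqref{eq:slack} gives
\[
O(\mu)\le L(\mu,\bL)\le T\,B(\bL)+\sum_iW_i(\Lambda_i),
\]
with equality throughout exactly when (a)--(c) hold. So all the claims follow once we find $\bL$ with $\sup_\mu L(\mu,\bL)\le V$.

\emph{Step 2: bounded shadow costs suffice.} Let $K=V/T$ and $\mathcal K=\{\bL:B(\bL)\le K\}$. For a given $\mu$, put
\[
b=\sup_{\bL\ne0}\ \sum_i\langle t_i,\Lambda_i\rangle\big/B(\bL)\ \le\ \sum_i\sup t_i<\infty.
\]
If $b\le T$, then $\mu$ is feasible by Lemma~\ref{lem:feasible}, so $L(\mu,0)=O(\mu)\le V$. If $b>T$, the mixture with weight $T/b$ on $\mu$ and the rest on null menus is feasible. Hence $O(\mu)\le Vb/T=V+K(b-T)$. By homogeneity in $\bL$, we also have $\inf_{\mathcal K}L(\mu,\cdot)\le O(\mu)-K(b-T)$. In either case $O(\mu)$ is finite and $\inf_{\mathcal K}L(\mu,\cdot)\le V$.

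\emph{Step 3: minimax.} Give $\mathcal K$ the topology of pointwise convergence on $(0,1]$. It is metrizable, since the functions are concave and bounded by $K$. By Helly's theorem, any sequence in $\mathcal K$ has a subsequence $\bL^n$ that converges on $(0,1]$ to concave nondecreasing functions. Extend these continuously to $0$ to obtain a profile $\bL$. By concavity, the derivatives converge almost everywhere.

The events ``only $u_i$ is below $\epsilon$'' are disjoint, so
\[
B(\bL^n)\ge\E\Big[\max_i(\Lambda_i^n)'(u_i)\,;\ \min_ju_j>\epsilon\Big]+(1-\epsilon)^{N-1}\sum_i\Lambda_i^n(\epsilon).
\]
Apply Fatou's lemma and let $\epsilon\to0$ to get $\liminf B(\bL^n)\ge B(\bL)$. Thus $B$ is lower semicontinuous and $\mathcal K$ is compact. Also $\limsup\Lambda_i^n(q)\le\Lambda_i(q)$ for every $q\in[0,1]$, including $q=0$ by monotonicity. The first formula in \eqref{eq:charge} then shows that $\langle t_i,\cdot\rangle$ is upper semicontinuous.

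So $L$ is real-valued, concave in $\mu$ on a convex set, and convex and lower semicontinuous in $\bL$ on a compact convex set. Under these hypotheses the minimax theorem of \citet{fan53} gives $\min_{\mathcal K}\sup_\mu L=\sup_\mu\min_{\mathcal K}L$. By Step 2, this is at most $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:payment}]
By (IR) and Jensen's inequality, $\Psi(m(\theta),\lo)\le\sup t$. So $m$ is bounded and $Q$ is a supply curve.

Fix $\theta$ with $m(\theta)>0$. For $y<m(\theta)$, let $S(y)=\{\theta':m(\theta')>y\}$ and $\tau(y)=\sup S(y)$. These sets are nested and contain $\theta$. Take $0=y_0<\dots<y_n<m(\theta)$ and $\epsilon>0$. Choose $\theta_k\in S(y_k)$ within $\epsilon$ of $\tau(y_k)$, and put $\theta_{n+1}=\theta$. Replacing $\theta_k$ by $\max\{\theta_k,\dots,\theta_{n+1}\}$ preserves these properties, so we may assume $\theta_1\ge\dots\ge\theta_{n+1}$.

Type $\theta_{k+1}$ could report $\theta_k$. Hence
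\begin{align*}
U(\theta_{k+1})-U(\theta_k)&\ge\int\big[\Psi(x,\theta_k)-\Psi(x,\theta_{k+1})\big]\,d\ell(\theta_k)\\
&\ge\Psi(y_k,\theta_k)-\Psi(y_k,\theta_{k+1}).
\end{align*}
The second inequality holds because the integrand is nondecreasing, $m(\theta_k)>y_k$, and either the integrand is convex or the lottery is degenerate. In the same way, $t(\theta)\ge U(\theta)+\Psi(y_n,\theta)$. Adding these inequalities and using $U(\theta_1)\ge0$ gives
\[
t(\theta)\ge\sum_{k=1}^n\int_{y_{k-1}}^{y_k}c(y,\theta_k)\,dy.
\]
Let $\epsilon\to0$, and then refine the partition with $y_n\to m(\theta)$. The monotone function $\tau$ is continuous almost everywhere, so dominated convergence yields $t(\theta)\ge\int_0^{m(\theta)}c(y,\tau(y))\,dy$. Since $F(\tau(y))\ge Q(y)$, we have $c(y,\tau(y))\ge C(y,Q(y))$. This proves $t\ge P_Q\circ m$.

Finally, $P_Q\circ m$ has supremum $P_Q(\infty)$, and it has the same distribution as $P_Q(x)$ in \eqref{eq:kappa}. Therefore $\langle t,\Lambda\rangle\ge\langle P_Q\circ m,\Lambda\rangle=\kappa(Q,\Lambda)$.
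\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Choose $M$ with $\Psi_i(M,\lo_i)>T$ for all $i$. Every feasible mechanism has $m_i\le M$, so $V<\infty$.

(i) Take feasible mechanisms whose output tends to $V$, with supply curves $Q_i^n$. By Lemmas~\ref{lem:feasible} and~\ref{lem:payment}, $\sum_i\kappa_i(Q_i^n,\Lambda_i)\le T\,B(\bL)$ for all $\bL$. By Helly's theorem, we may assume that $Q_i^n\to Q_i$ pointwise. Then $\sum_i\int Q_i=V$. The inequalities pass to the limit by Fatou's lemma, because $\Lambda(q)C_i(y,q)$ is lower semicontinuous in $q$.

Let $(\ell_i,t_i)$ be the subsidy menu of $Q_i$, and let $\tilde Q_i$ be the supply curve of that menu. Mean output is nonincreasing, so $\tilde Q_i$ is pure. Lemmas~\ref{lem:subsidy} and~\ref{lem:payment} give
\[
\int\tilde Q_i=\int Q_i,\qquad\kappa_i(\tilde Q_i,\Lambda)\le\langle t_i,\Lambda\rangle\le\kappa_i(Q_i,\Lambda)\quad\text{for all }\Lambda.
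\]
By Lemmas~\ref{lem:feasible} and~\ref{lem:subsidy}, the subsidy menus of the $\tilde Q_i$ are jointly feasible. They attain $V$.

(ii) Let $g(y,q)=q-\Lambda(q)C(y,q)$. It is upper semicontinuous in $q$, and $g(y,0)=0$. By Lemma~\ref{lem:payment}, any menu with supply curve $Q$ satisfies
\begin{equation}\label{eq:g}
\E[m]-\langle t,\Lambda\rangle\le\int g(y,Q(y))\,dy\le\int\max_qg(y,q)\,dy.
\end{equation}
For the reverse inequality, take $y<y'$ and $q<q'$, and let $d=C(y',\cdot)-C(y,\cdot)$. By Assumption~\ref{as:cvx}, $d$ is nonnegative and nondecreasing. Hence
\begin{equation}\label{eq:dd}
[g(y,q')-g(y,q)]-[g(y',q')-g(y',q)]=\Lambda(q')d(q')-\Lambda(q)d(q)\ge0.
\end{equation}
It follows that the largest maximizer of $g(y,\cdot)$ is nonincreasing in $y$. Setting it to zero for $y>n$ gives a supply curve. By Lemma~\ref{lem:subsidy}, its subsidy menu earns at least $\int_0^n\max_qg\,dy$. Now let $n\to\infty$.

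(iii) By (ii) and \eqref{eq:g}, condition (a) implies \eqref{eq:unit} for every menu. For the subsidy menu of a pure curve, the first inequality in \eqref{eq:g} is an equality, so \eqref{eq:unit} implies (a). Apply Theorem~\ref{thm:general}.

(iv) Fix a minimizer in \eqref{eq:dual} and an agent. Since $W(0)=\infty$, his shadow cost is not identically zero, and so it is positive on $(0,1]$. Suppose that $q$ is a maximizer at $y$ and $q'>q$ is a maximizer at $y'>y$. Then \eqref{eq:dd} holds with equality. Strict convexity gives $d(q')>0$, so equality forces $\Lambda(q)=\Lambda(q')$ and $d(q)=d(q')$. The latter implies $q>0$ and, by strict convexity of differences, $\vartheta(q)=\vartheta(q')$. But then $g(y,q')>g(y,q)$, a contradiction.

So every maximizer at $y'$ is at most every maximizer at $y$. The maximizer is therefore unique for all but countably many $y$, and (iii) determines the supply curve.
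\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:costate}]
Feasible schedules are uniformly bounded and monotone. Helly's theorem and bounded convergence give an optimal $x$. The value is positive, so $\bar x=x(\lo)>0$. The derivative of $G$ at $x$ in a bounded direction $h$ is
\[
A(h)=\Psi_x(\bar x,\lo)\,h(\lo)+\int_{\lo}^{\hi}\Psi_{x\theta}(x(s),s)\,h(s)\,ds.
\]
Since $\Psi_{x\theta}\ge0$, we have $A(x)>0$. Also $G(x)=T$, since otherwise $(1+\epsilon)x$ would be feasible and better. Put $h_\theta=\mathbf 1_{[\lo,\theta]}$ and define
\[
\lambda=\E[x]/A(x)>0,\qquad\rho(\theta)=\lambda A(h_\theta)-F(\theta).
\]
The differential equation and the condition at $\lo$ hold by construction.

If $k>A(h_\theta)/A(x)$, then for small $\epsilon>0$ the schedule $(1-\epsilon k)x+\epsilon h_\theta$ is nonincreasing, nonnegative and feasible. Optimality gives $F(\theta)\le k\,\E[x]$. Letting $k$ decrease to its bound shows that $\rho(\theta)\ge0$.

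Let $\tau(y)=\sup\{\theta:x(\theta)>y\}$ for $y<\bar x$. Writing $x=\int_0^{\bar x}\mathbf 1_{\{x>y\}}\,dy$, we get
\[
\int_0^{\bar x}\rho(\tau(y))\,dy=\lambda A(x)-\E[x]=0.
\]
So $\rho(\tau(y))=0$ for almost every $y<\bar x$. If $a<b$ and $x(a)>x(b)$, then $\tau$ maps $(x(b),x(a))$ into $[a,b]$, so $\rho$ vanishes somewhere in $[a,b]$. If $x(\hi)>0$, then $\tau=\hi$ on $[0,x(\hi))$, so $\rho(\hi)=0$. These are the remaining conditions.

Since $\rho(\lo)>0$, the first zero $\hat\theta$ of $\rho$ exceeds $\lo$. On $[\lo,\hat\theta)$ we therefore have $x=\bar x$ and $t=T$. The equation $\rho(\hat\theta)=0$ reads $F(\hat\theta)=\lambda\Psi_x(\bar x,\hat\theta)$, so this pool has positive mass.

For uniqueness, note that the feasible set does not depend on $f$. Thus $v(f)=\max_x\int xf$ is a continuous convex function on the separable Banach space of continuous functions on $\Theta$, and every maximizer is a subgradient. By Mazur's theorem \citep[Theorem~1.20]{phelps93}, such a function is G\^ateaux differentiable on a dense $G_\delta$ set, where the subgradient is unique. Since $v$ is positively homogeneous, the set of differentiability points is invariant under positive scaling. It therefore meets the positive densities in a dense $G_\delta$ subset.
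\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:convex} and Corollary~\ref{cor:one} show that (i) implies (ii) and (iii).

Suppose that, for some prior, $\Vd$ lies strictly below one of its chords at $T$. Then (ii) fails at $T$, because $V\ge\Vd$ and mixing menus shows that $V$ is concave. Also (iii) fails at $T$, because it would give $\Vd(T')\le\Vd(T)+\lambda(T'-T)$ for all $T'$. It therefore suffices to assume that $\Vd$ is concave for every positive continuous density, and to deduce Assumption~\ref{as:cvx}.

\emph{Step 1: $\Vd$ is concave for every prior.} We have
\begin{equation}\label{eq:det}
\Vd_F(T)=\sup\Big\{\int_0^{\bar x}F(\tau(y))\,dy:\ \int_0^{\bar x}c(y,\tau(y))\,dy\le T\Big\},
\end{equation}
where $\bar x\ge0$ and $\tau:[0,\bar x)\to\Theta$ is nonincreasing. Indeed, paying $c(y,\tau(y))$ for unit $y$ induces the types up to $\tau(y)$ to supply it. The reverse inequality follows from Lemma~\ref{lem:payment} with $\tau=\vartheta\circ Q$.

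Let $F_n\to F$ weakly, where the $F_n$ have positive continuous densities. Take nearly optimal pairs $(\bar x_n,\tau_n)$ for $F_n$. By Helly's theorem, any subsequence has a further subsequence that converges to a feasible pair $(\bar x,\tau)$, and along it $\limsup F_n(\tau_n(y))\le F(\tau(y))$. Hence $\limsup\Vd_{F_n}(T)\le\Vd_F(T)$.

Conversely, if $\tau$ is feasible for a budget below $T$, then $\tau_\delta=\min\{\tau+\delta,\hi\}$ is feasible for $T$ when $\delta>0$ is small. Moreover $\liminf F_n(\tau_\delta(y))\ge F(\tau(y))$. Hence $\liminf\Vd_{F_n}(T)\ge\Vd_F(T-)$. The monotone function $\Vd_F$ is thus a limit of concave functions at its continuity points, so it is concave on $(0,\infty)$. It is also continuous at $0$, being at most $\Psi(\cdot,\lo)^{-1}$.

\emph{Step 2: costs are convex.} For a point mass at $\theta$, $\Vd$ is the inverse of $\Psi(\cdot,\theta)$. So $\Psi(\cdot,\theta)$ is convex.

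\emph{Step 3: differences are convex.} Fix $\theta_1<\theta_2$, and write $\Psi_j=\Psi(\cdot,\theta_j)$ and $D=\Psi_2-\Psi_1$. Primes denote right derivatives. If the prior puts mass $p$ on $\theta_1$ and $1-p$ on $\theta_2$, then \eqref{eq:det} becomes
\[
\Vd(T)=\max\big\{px_1+(1-p)x_2:\ x_1\ge x_2\ge0,\ \Psi_1(x_1)+D(x_2)\le T\big\}.
\]
Suppose $D$ is not convex, so that $D'(a)>D'(b)$ for some $a<b$. Since $\Psi_2$ is convex, $\Psi_1'(b)>\Psi_1'(a)$. Choose $\alpha\in(\Psi_1'(a),\Psi_1'(b))$ with $\Psi_1'(b)-\alpha<D'(a)-D'(b)$. Avoiding countably many values, we may assume that $\alpha x-\Psi_1(x)$ has a unique maximizer $x_\alpha$. Define
\[
\gamma(x)=\Psi_1(\max\{x,x_\alpha\})+D(x),\qquad H(x)=\gamma(x)-\alpha\max\{x,x_\alpha\}.
\]
Then $H'=(\Psi_1'-\alpha)^++D'$. So $H$ and $\gamma$ are nondecreasing, and $H$ is not convex because $H'(a)>H'(b)$. Also $H'(x)\to s-\alpha>0$ as $x\to\infty$, where $s=\lim\Psi_2'\le\infty$.

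The greatest convex minorant $\check H$ of $H$ is continuous and nondecreasing, with $\check H(0)=H(0)$. Let $(x_-,x_+)$ be a component of $\{\check H<H\}$. There $\check H$ is affine, with some slope $\beta$. The function $\beta x-H(x)$ is maximized at $x_-$, at $x_+$ if this is finite, and nowhere in between. If $x_+<\infty$, then $\beta>0$, since otherwise monotonicity would give $H=\check H$ on the component. If $x_+=\infty$, then $\beta=s-\alpha>0$. This is because $\check H\le H$, while $H$ has affine minorants of every slope below $s-\alpha$.

Take $p=\alpha/(\alpha+\beta)$, and consider the concave function $h(T)=(\alpha+\beta)\Vd(T)-T$ on $[0,\infty)$. Maximizing $h$ amounts to maximizing $\alpha x_1+\beta x_2-\Psi_1(x_1)-D(x_2)$ over $x_1\ge x_2\geq 0$. Given $x_2$, the unique best $x_1$ is $\max\{x_2,x_\alpha\}$. So the maximizers of $h$ are exactly the budgets $\gamma(x)$ for which $x$ maximizes $\beta x-H(x)$.

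If $x_+<\infty$, then $\gamma(x_+)-\gamma(x_-)\ge\beta(x_+-x_-)>0$. Both budgets maximize $h$ and no budget between them does, which contradicts concavity.

If $x_+=\infty$, then $\alpha+\beta=s$. Pooling the two types gives $\Vd(T)\ge\Psi_2^{-1}(T)\ge T/s$, so $h\ge0$. A nonnegative concave function on a half-line is nondecreasing. Hence every $T\ge\gamma(x_-)$ maximizes $h$. But no maximizer exceeds $\gamma(x_-)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:winner}]
Feasible supply curves vanish beyond some $M$, and $R_i(a)$ is attained by Helly's theorem and Fatou's lemma. Replacing $Q$ by $\min\{Q,a\}$ shows that the nondecreasing function $R_i$ is $M$-Lipschitz. Thus $r_i\ge0$ and $\bar R_i(a)=\int_0^ar_i$. Moreover $\bar R_i=R_i$ at $0$, at $1$, and at every point near which $r_i$ is not constant.

Take any mechanism in the class and fix the other agents' reports. Agent $i$ faces a deterministic menu. Let $a$ be the supremum of the quantiles that produce a positive amount, with $a=0$ if there are none. Each lower quantile can earn a positive payoff by imitating a higher one that produces, so it must be selected. By Lemma~\ref{lem:payment}, the agent's expected output is at most
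\[
R_i(a)\le\int_0^ar_i\le\E\big[r_i(F_i(\theta_i))\,\mathbf 1\{i\text{ is selected}\}\mid\theta_{-i}\big].
\]
Taking expectations and summing over $i$ gives the upper bound.

In the proposed mechanism, the quantiles at which $i$ is selected form an initial interval. Its endpoint $a$ is $0$, $1$, or a point near which $r_i$ is not constant. So both inequalities above are equalities. Under a subsidy schedule with $Q\le a$, zero output is a best response for every quantile at or above $a$. Hence assigning nothing to unselected types is consistent with (IC) and (IR). Finally, the pairs $(a,Q)$ such that $Q$ attains $R_i(a)$ form a compact subset of $[0,1]\times L^1$, so $Q$ can be chosen measurably in $a$.
\end{proof}

\end{document}
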